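\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\tu}{\tilde{u}}
\newcommand{\bO}{\bar{\Omega}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of coexistence]{A short proof of coexistence for heterogeneous predator-prey systems with density-dependent dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Tang and Wang on the existence and non-existence of positive steady states for a heterogeneous predator-prey system with density-dependent dispersal. We add to both equations an immigration term which is switched on only when one of the two species has a positive growth rate. Schauder's theorem, applied once to functions with values in a triangle, solves the modified system. At any solution the immigration must be switched off, and this excludes the trivial and semi-trivial states. The proof uses no index, degree or bifurcation theory, no Harnack inequality or Moser iteration, and no principal eigenfunctions.
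\end{abstract}

\maketitle

\section{Introduction}

Many predators slow down where prey is abundant, and one would like to know how this behavior affects their survival in an uneven habitat. A model of such foraging goes back to Kareiva and Odell \cite{KO}, and its dynamics in a homogeneous habitat were studied by Jin and Wang \cite{JW}. In a heterogeneous habitat, the steady prey density $u$ and predator density $v$ satisfy
\begin{equation}\label{orig}
\begin{cases}
\epsilon\Delta u+u(m(x)-u)-vF(u)=0, &\text{in }\Omega,\\
\mu\Delta (d(u)v)+\alpha vF(u)-\theta v=0, &\text{in }\Omega,\\
\nabla u\cdot n=\nabla v\cdot n=0,&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain with outer normal $n$. The diffusion rates $\epsilon,\mu$, the conversion rate $\alpha$ and the death rate $\theta$ are positive constants. The resource $m$, the functional response $F$ and the motility $d$ obey the hypotheses of Tang and Wang \cite{TW}, except that we also allow $d$ to be constant:
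\begin{enumerate}
\item[($H_1$)] $m\in C(\bO)$ is non-constant and $\int_\Omega m\dx>0$;
\item[($H_2$)] $F\in C^1([0,\infty))$, $F(0)=0$ and $F'>0$;
\item[($H_3$)] $d\in C^2([0,\infty))$, $d>0$ and $d'\le0$.
\end{enumerate}
As in \cite{TW}, we put $w=d(u)v$ and work with the equivalent system
\begin{equation}\label{sys}
\begin{cases}
\epsilon\Delta u+a(x,u,w)u=0, &\text{in }\Omega,\\
\mu\Delta w+h(u)w=0, &\text{in }\Omega,\\
\nabla u\cdot n=\nabla w\cdot n=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where
\[
a(x,u,w)=m(x)-u-\frac{F(u)}{u}\,\frac{w}{d(u)},\qquad
h(u)=\frac{\alpha F(u)-\theta}{d(u)}.
\]
We read $F(u)/u$ as $F'(0)$ at $u=0$, so that $a$ and $h$ are continuous for $u,w\ge0$. Since $m$ is only continuous, the components of a solution are taken in
\[
X=\{y\ |\ y\in W^{2,p}(\Omega)\text{ for all }p<\infty,\ \nabla y\cdot n=0\text{ on }\partial\Omega\}\subset C^1(\bO).
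\]
They are of class $C^2$ when $m$ is H\"older continuous. A solution is called positive if $u,w>0$ in $\Omega$.

The main theorem of \cite{TW} (Theorem 3.1 in the arXiv version, whose numbering we use) determines ranges of the parameters in which \eqref{sys} has, or does not have, a positive solution. Its substantial part is that a positive solution exists whenever the predator can invade the prey-only state. Tang and Wang prove this with the fixed point index in cones, following Dancer \cite{D83,D84} and Li \cite{Li}. They bound solutions by an $L^1$--$L^\infty$ estimate of Alikakos, compute the indices of the trivial and semi-trivial states from weighted eigenvalue problems, and obtain the total degree by a homotopy and two further index computations. The other classical route to results of this type is global bifurcation; see \cite{BB}, and \cite{LM} for a recent treatment.

A more direct method was found by Berestycki, Fagan and Safsten \cite{BFS} for a different model, with bistable prey and a predator-free zone. They write the predator density as a multiple of a normalized principal eigenfunction and treat the multiplier as an unknown. Berestycki and Safsten \cite[Section 2]{BS} observed that the degree argument in this method can be replaced by Schauder's theorem, and theirs is the closest proof to ours that we know. It needs the continuous dependence of the eigenfunction on the prey density, a Harnack inequality up to the boundary to control the multiplier, and a subsolution in the predator-free zone to keep the prey away from zero.

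The aim of this paper is to prove the whole theorem of Tang and Wang, stated below as Theorem \ref{main}, without these ingredients. We add to both equations of \eqref{sys} a spatially constant source $\delta=\delta(u,w)\in[0,1]$, which is positive exactly when one of the operators $\epsilon\Delta+a(\cdot,u,w)$ and $\mu\Delta+h(u)$ has a positive principal eigenvalue. Schauder's theorem gives a non-negative solution of the modified system. If $\delta$ were positive there, then $u$ and $w$ would be positive supersolutions for these two operators, so neither eigenvalue could be positive. Hence $\delta=0$, and we have found a solution of \eqref{sys} which neither species can invade. No estimate is needed to keep it away from the trivial and semi-trivial states.

The ideas combined here have classical sources. Equilibria which cannot be invaded are the saturated equilibria of Hofbauer and Sigmund \cite{H,HS}, who obtain them for ordinary differential equations by adding a small immigration term and letting it tend to zero. A correction which is made of positive parts of gains, and therefore vanishes at every fixed point, is the device in Nash's proof \cite{Nash} of the existence of equilibria in games. Here it removes the passage to the limit. Convex invariant sets for elliptic systems go back to Weinberger \cite{W} and Amann \cite{A78}, and adding the two equations to cancel the predation terms is customary. The reduction of the classification to the sign of one eigenvalue, and the use of the monotonicity of $h$ for non-existence, are from \cite{TW}. No lemma of \cite{TW} is assumed. The separate results of \cite[Section 4]{TW} on large and small diffusion rates are not considered.

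Section 2 finds the sign of the eigenvalue which governs invasion by the predator. Section 3 contains the fixed point argument, followed by the statement and proof of the theorem.

\section{Stability of the semi-trivial solution}

For $\ell>0$ and $r\in C(\bO)$, let
\begin{equation}\label{ray}
\lambda_1(\ell,r)=\sup_{0\ne\phi\in H^1(\Omega)}
\frac{\int_\Omega(r\phi^2-\ell|\nabla\phi|^2)\dx}{\int_\Omega\phi^2\dx}.
\end{equation}
This is the principal Neumann eigenvalue of $\ell\Delta+r$, but we use only the formula. We write $\bar r$, $r_{\min}$ and $r_{\max}$ for the mean, minimum and maximum of a function $r$ over $\bO$. The next lemma is classical (cf.\ \cite{CC}), and we include its proof.

\begin{lemma}\label{eig}
The number $\lambda_1(\ell,r)$ has the following properties.
\begin{itemize}
\item[(i)] $\lambda_1(\ell,r_1)\le\lambda_1(\ell,r_2)+(r_1-r_2)_{\max}$. In particular, $\lambda_1(\ell,\cdot)$ is continuous on $C(\bO)$.
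\item[(ii)] If $\ell\Delta y+ry\le0$ for some $y\in X$ with $y>0$ on $\bO$, then $\lambda_1(\ell,r)\le0$.
\item[(iii)] If $\bar r\ge0$ and $r\not\equiv0$, then $\lambda_1(\ell,r)>0$ for all $\ell>0$.
\item[(iv)] If $\bar r<0<r_{\max}$, then $\sgn\lambda_1(\ell,r)=\sgn(\ell^*-\ell)$ for some $\ell^*>0$ and all $\ell>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is immediate from \eqref{ray}. For (ii), multiply the inequality by $\phi^2/y$, where $\phi\in C^1(\bO)$, and integrate by parts:
\[
\int_\Omega r\phi^2\dx\le\ell\int_\Omega\nabla y\cdot\nabla\frac{\phi^2}{y}\dx
=\ell\int_\Omega\Big(|\nabla\phi|^2-\Big|\nabla\phi-\frac{\phi}{y}\nabla y\Big|^2\Big)\dx
\le\ell\int_\Omega|\nabla\phi|^2\dx.
\]
Such $\phi$ are dense in $H^1(\Omega)$, so (ii) follows.

For (iii), suppose that $\lambda_1(\ell,r)\le0\le\bar r$. Then the numerator in \eqref{ray} has maximum $0$, attained at $\phi=1$. Its first variation there gives $\int_\Omega r\phi\dx=0$ for all $\phi\in H^1(\Omega)$, so $r\equiv0$.

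For (iv), a test function supported in $\{r>0\}$ shows that $\lambda_1(\ell,r)>0$ for small $\ell$. If $\|\phi\|_{L^2}=1$, Poincar\'e's inequality gives
\[
\int_\Omega r\phi^2\dx=\bar r+\int_\Omega(r-\bar r)(\phi+\bar\phi)(\phi-\bar\phi)\dx\le\bar r+C\|\nabla\phi\|_{L^2}
\]
with $C=C(r,\Omega)$. Hence $\lambda_1(\ell,r)\le\bar r+C^2/(4\ell)<0$ for large $\ell$. By \eqref{ray}, $\lambda_1(\cdot,r)$ is non-increasing and convex, so it is continuous and has a zero $\ell^*$. If it had two zeros, it would vanish for all larger $\ell$, which is not the case.
\end{proof}

Under $(H_1)$, the logistic problem
\begin{equation}\label{log}
\epsilon\Delta\tu+\tu(m(x)-\tu)=0\ \text{ in }\Omega,\qquad\nabla\tu\cdot n=0\ \text{ on }\partial\Omega
\end{equation}
has exactly one solution $\tu$ which is positive on $\bO$ (see \cite[Chapter 3]{CC}). It is non-constant because $m$ is. Lemma \ref{eig} (ii) and (iii) give
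\begin{equation}\label{signs}
\lambda_1(\epsilon,m-\tu)\le0<\lambda_1(\epsilon,m).
\end{equation}
The semi-trivial solution $(\tu,0)$ of \eqref{sys} is called linearly stable if all eigenvalues $\sigma$ of the linearized problem
\begin{equation}\label{lin}
\begin{cases}
\epsilon\Delta\phi+(m-2\tu)\phi-\frac{F(\tu)}{d(\tu)}\psi=\sigma\phi,&\text{in }\Omega,\\
\mu\Delta\psi+h(\tu)\psi=\sigma\psi,&\text{in }\Omega,\\
\nabla\phi\cdot n=\nabla\psi\cdot n=0,&\text{on }\partial\Omega
\end{cases}
\end{equation}
have negative real part. From now on we write
\[
\Lambda=\lambda_1(\mu,h(\tu)).
\]

\begin{lemma}\label{stab}
If $\Lambda<0$, then $(\tu,0)$ is linearly stable.
\end{lemma}

\begin{proof}
If $\psi\not\equiv0$, testing the second equation of \eqref{lin} with the complex conjugate of $\psi$ shows that $\sigma$ is real and $\sigma\le\Lambda$. If $\psi\equiv0$, the first equation likewise gives $\sigma\le\lambda_1(\epsilon,m-2\tu)$. This is at most $-\tu_{\min}$ by Lemma \ref{eig} (i) and \eqref{signs}.
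\end{proof}

For intermediate death rates, the theorem concerns the two families
\begin{equation}\label{du}
d(u)=d(u;k)=e^{-k\rho(u)},\quad k\ge0,\qquad\text{where }\rho(u)=u\ \text{ or }\ \rho(u)=\ln(1+u),
\end{equation}
that is, $d(u;k)=e^{-ku}$ or $(1+u)^{-k}$. In both cases $0<\rho'\le1$. Set
\begin{equation}\label{thetak}
\theta_k=\frac{\alpha\int_\Omega F(\tu)/d(\tu;k)\dx}{\int_\Omega 1/d(\tu;k)\dx},
\qquad\text{so that}\qquad
\theta_0=\frac{\alpha}{|\Omega|}\int_\Omega F(\tu)\dx.
\end{equation}

\begin{lemma}\label{mean}
Let $d$ be given by \eqref{du} and let $\alpha F(\tu_{\min})<\theta<\alpha F(\tu_{\max})$. If $\theta\le\theta_0$, then $\int_\Omega h(\tu)\dx\ge0$ for all $k\ge0$. If $\theta>\theta_0$, there is $k^*=k^*(\theta)>0$ such that
\begin{equation}\label{kstar}
\sgn\int_\Omega h(\tu)\dx=\sgn(k-k^*)\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Define $s\in(\tu_{\min},\tu_{\max})$ by $\alpha F(s)=\theta$, and consider
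\[
I(k)=d(s;k)\int_\Omega h(\tu)\dx=\alpha\int_\Omega\big(F(\tu)-F(s)\big)e^{k(\rho(\tu)-\rho(s))}\dx.
\]
Both differences on the right have the sign of $\tu-s$. Thus the integrand increases with $k$, strictly and to $+\infty$ where $\tu>s$. So $I$ is continuous, strictly increasing and tends to $+\infty$. Since $I(0)=|\Omega|(\theta_0-\theta)$, both assertions follow.
\end{proof}

\section{Existence and non-existence of positive solutions}

\subsection{Two standard tools}
The first is Schauder's theorem \cite[Corollary 11.2]{GT}: a continuous map of a non-empty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point. The second is the linear theory of the Neumann problem, including the strong maximum principle.

\begin{proposition}[see \cite{A76}]\label{res}
Let $\tau>0$. For each $f\in C(\bO)$, the equation $y-\tau\Delta y=f$ has a unique solution $y=Jf$ in $X$. The linear operator $J$ is compact on $C(\bO)$, and $J1=1$. If $f\ge0$ and $f\not\equiv0$, then $Jf>0$ on $\bO$.
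\end{proposition}

\subsection{Preliminary results}
The following lemma is the core of the paper.

\begin{lemma}\label{exist}
If $\Lambda>0$, then \eqref{sys} has a solution with $u,w>0$ on $\bO$.
\end{lemma}

\begin{proof}
\emph{Step 1: the map.} Set
\[
c=\frac{\theta}{\mu d(0)},\qquad
B=\frac1c\Big(\frac{\alpha}{4}(m_{\max}+c\epsilon)^2+\alpha+1\Big),
\]
and let $K\subset C(\bO)\times C(\bO)$ be the closed bounded convex set of pairs with values in the triangle
\[
\Sigma=\{(u,w)\in\mathbb{R}^2\ |\ u\ge0,\ w\ge0,\ \alpha\epsilon u+\mu w\le B\}.
\]
Fix $\tau>0$ so small that
\begin{equation}\label{tau}
\tau c\le1,\qquad\tau|a|<\epsilon\quad\text{and}\quad\tau|h|<\mu\quad\text{on }\bO\times\Sigma.
\end{equation}
For $(u,w)\in K$, define the immigration rate
\begin{equation}\label{delta}
\delta=\min\Big\{1,\ \max\big\{0,\ \lambda_1(\epsilon,a(\cdot,u,w)),\ \lambda_1(\mu,h(u))\big\}\Big\},
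\end{equation}
and put $T(u,w)=(Jf,Jg)$, where
\[
f=u+\frac{\tau}{\epsilon}\big(a(\cdot,u,w)u+\delta\big),\qquad
g=w+\frac{\tau}{\mu}\big(h(u)w+\delta\big).
\]

\emph{Step 2: $T$ has a fixed point in $K$.} By \eqref{tau} we have $f,g\ge0$. Write $z=\alpha\epsilon u+\mu w$. The predation terms cancel in $\alpha\epsilon f+\mu g$, and $\theta/d(u)\ge c\mu$ by $(H_3)$. Hence
\begin{align*}
\alpha\epsilon f+\mu g
&=z+\tau\Big(\alpha u(m-u)-\frac{\theta w}{d(u)}+(\alpha+1)\delta\Big)\\
&\le(1-\tau c)z+\tau\big(\alpha u(m_{\max}+c\epsilon-u)+\alpha+1\big)\\
&\le(1-\tau c)B+\tau cB=B.
\end{align*}
Thus $(f,g)\in K$. As $J$ is linear, preserves order and fixes constants, $(Jf,Jg)\in K$ as well. The map $T$ is continuous by Lemma \ref{eig} (i), and $T(K)$ is relatively compact because $J$ is compact. Schauder's theorem gives $(u,w)\in K$ with $u=Jf$ and $w=Jg$. This means that $u,w\in X$ and
\begin{equation}\label{imm}
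\epsilon\Delta u+a(x,u,w)u=-\delta,\qquad\mu\Delta w+h(u)w=-\delta\qquad\text{in }\Omega.
\end{equation}
By Proposition \ref{res}, each of $u$ and $w$ is either identically zero or positive on $\bO$.

\emph{Step 3: the immigration vanishes.} Suppose that $\delta>0$. By \eqref{imm}, neither $u$ nor $w$ is identically zero, so both are positive on $\bO$. Lemma \ref{eig} (ii) then gives
\begin{equation}\label{sat}
\lambda_1(\epsilon,a(\cdot,u,w))\le0\qquad\text{and}\qquad\lambda_1(\mu,h(u))\le0.
\end{equation}
But by \eqref{delta}, the inequalities \eqref{sat} are equivalent to $\delta=0$. This contradiction shows that $\delta=0$. Therefore $(u,w)$ solves \eqref{sys} and satisfies \eqref{sat}.

\emph{Step 4: both species are present.} If $w\equiv0$, then $u$ solves \eqref{log}, so $u\equiv0$ or $u=\tu$. In the first case \eqref{sat} gives $\lambda_1(\epsilon,m)\le0$, contrary to \eqref{signs}. In the second it gives $\Lambda\le0$, contrary to the hypothesis. Hence $w>0$ on $\bO$. Integrating the second equation of \eqref{sys} yields
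\begin{equation}\label{bal}
\int_\Omega h(u)w\dx=0.
\end{equation}
Since $h(0)<0$, this excludes $u\equiv0$, and so $u>0$ on $\bO$.
\end{proof}

The non-existence statements rest on a comparison with $\tu$.

\begin{lemma}\label{comp}
Let $(u,w)$ be a positive solution of \eqref{sys}. Then $u\le\tu$. If moreover $h$ is strictly increasing on $[0,\tu_{\max}]$, then $\Lambda>0$.
\end{lemma}

\begin{proof}
Subtracting \eqref{log} from the first equation of \eqref{sys} gives
\begin{equation}\label{diff}
\epsilon\Delta(u-\tu)+(m-\tu)(u-\tu)=u(u-\tu)+\frac{F(u)}{d(u)}w.
\end{equation}
We test this with $y=\max\{u-\tu,0\}$ and use \eqref{signs}:
\[
\int_\Omega uy^2\dx\le\int_\Omega\big((m-\tu)y^2-\epsilon|\nabla y|^2\big)\dx\le0.
\]
Hence $u\le\tu$. Also $u\not\equiv\tu$, because the last term of \eqref{diff} is positive. If $h$ is strictly increasing, we take $\phi=w$ in \eqref{ray} and use the equation for $w$ to obtain
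\[
\Lambda\int_\Omega w^2\dx\ge\int_\Omega\big(h(\tu)w^2-\mu|\nabla w|^2\big)\dx
=\int_\Omega\big(h(\tu)-h(u)\big)w^2\dx>0.\qedhere
\]
\end{proof}

\subsection{Main result}
We can now state and prove the classification.

\begin{theorem}[Tang and Wang {\cite[Theorem 3.1]{TW}}]\label{main}
Let $\epsilon,\alpha,\theta>0$ and assume $(H_1)$--$(H_3)$. Let $\tu$ and $\theta_k$ be given by \eqref{log} and \eqref{thetak}.
\begin{itemize}
\item[(i)] If $\theta\le\alpha F(\tu_{\min})$, then \eqref{sys} has a positive solution for every $\mu>0$.
\item[(ii)] If $\theta\ge\alpha F(\tu_{\max})$, then \eqref{sys} has no positive solution for any $\mu>0$.
\item[(iii)] Let $\alpha F(\tu_{\min})<\theta<\alpha F(\tu_{\max})$, and let $d=d(\cdot\,;k)$ be as in \eqref{du}.
\begin{itemize}
\item[(a)] Fix $k\ge0$. If $\theta\le\theta_k$, a positive solution exists for every $\mu>0$. If $\theta>\theta_k$, there is $\mu^*=\mu^*(\theta,k)>0$ with $\lambda_1(\mu^*,h(\tu))=0$ such that a positive solution exists for $0<\mu<\mu^*$, and $(\tu,0)$ is linearly stable for $\mu>\mu^*$.
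\item[(b.1)] If $\theta\le\theta_0$, a positive solution exists for all $\mu>0$ and $k\ge0$.
\item[(b.2)] If $\theta>\theta_0$, there is $k^*(\theta)>0$ which satisfies \eqref{kstar} and has the following properties.
\begin{itemize}
\item[(A)] For $k\ge k^*$, a positive solution exists for every $\mu>0$.
\item[(B)] For $0\le k<k^*$, there is $\mu^*=\mu^*(\theta,k)>0$ with $\lambda_1(\mu^*,h(\tu))=0$ such that a positive solution exists for $0<\mu<\mu^*$, and $(\tu,0)$ is linearly stable for $\mu>\mu^*$. In addition, there is $\tilde k(\theta)\in(0,k^*)$ such that no positive solution exists when $0\le k\le\tilde k$ and $\mu\ge\mu^*(\theta,k)$.
\end{itemize}
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Put $r=h(\tu)$, so that $\Lambda=\lambda_1(\mu,r)$, and recall that $\tu$ is non-constant.

In case (i) we have $r\ge0$ and $r\not\equiv0$. Thus $\Lambda>0$ by Lemma \ref{eig} (iii), and Lemma \ref{exist} applies.

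In case (ii), a positive solution would satisfy $\alpha F(u)\le\alpha F(\tu)\le\theta$ by Lemma \ref{comp}, the last inequality being strict somewhere. Then $\int_\Omega h(u)w\dx<0$, whereas every solution satisfies \eqref{bal}.

In case (iii) the function $r$ changes sign. Lemma \ref{eig} (iii) and (iv), together with Lemmas \ref{exist} and \ref{stab}, give the following alternative.
\begin{itemize}
\item If $\bar r\ge0$, a positive solution exists for every $\mu>0$.
\item If $\bar r<0$, then $\sgn\Lambda=\sgn(\mu^*-\mu)$ for some $\mu^*>0$. So a positive solution exists for $\mu<\mu^*$, and $(\tu,0)$ is linearly stable for $\mu>\mu^*$.
\end{itemize}
By \eqref{thetak}, $\bar r$ has the sign of $\theta_k-\theta$, which proves (a). Reading the sign of $\bar r$ from Lemma \ref{mean} instead proves (b.1) and (b.2), apart from the assertion about $\tilde k$. For this we take
\[
\tilde k=\min\Big\{\frac{k^*}{2},\ \frac{\alpha}{\theta}\min_{[0,\tu_{\max}]}F'\Big\}>0.
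\]
If $0\le k\le\tilde k$, then, since $0<\rho'\le1$,
\[
h'=e^{k\rho}\big(\alpha F'-k\theta\rho'+k\alpha\rho'F\big)>0\qquad\text{on }(0,\tu_{\max}].
\]
By Lemma \ref{comp}, a positive solution can then exist only if $\Lambda>0$, that is, only if $\mu<\mu^*$.
\end{proof}

When $d$ is constant, $h$ is strictly increasing. Lemmas \ref{exist} and \ref{comp} therefore give the exact criterion for random dispersal, which underlies \cite[Corollary 3.1]{TW}.

\begin{corollary}
Assume $(H_1)$, $(H_2)$ and $d\equiv1$. Then \eqref{sys} has a positive solution if and only if $\theta<\lambda_1(\mu,\alpha F(\tu))$.
\end{corollary}

\begin{remark}
We close by comparing the statement and hypotheses with those of \cite{TW}.
\begin{itemize}
\item Assertion (i) is printed in \cite{TW} with $\theta\in[0,\alpha F(\tu_{\min})]$, although the model there assumes $\theta>0$. The value $\theta=0$ has to be excluded: in that case $h(u)>0$ for $u>0$, and \eqref{bal} rules out positive solutions.
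\item The non-existence assertion in (b.2)(B) is stated in \cite{TW} for $\mu>\mu^*$. The proof above also covers $\mu=\mu^*$.
\item The continuity of $F'$ is implicit in \cite{TW}, where a positive lower bound for $F'$ is used to find $\tilde k$. We use it only for the same purpose.
\item Lemma \ref{exist} needs no monotonicity of $F$ or $d$. With $\sup d$ in place of $d(0)$ in the definition of $c$, its proof works whenever $F(0)=0$, $F(u)/u$ extends continuously to $[0,\infty)$, and $d$ is continuous, positive and bounded above. This includes responses of Holling types III and IV.
\end{itemize}
\end{remark}

\end{document}
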